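# Irreversible Population Inversion and Quantum Phase Transition at Finite Atom Number in the Dicke Model with Nonlinear Atom-Photon Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Dicke model with the nonlinear interaction $UJ_za^\dagger a/N$ for every atom number $N$, without a variational approximation. Its spectrum is discrete unless the effective cavity frequency equals $-Um/N$ for a spin projection $m$. At each such resonance with $m\neq0$ there is an absolutely continuous band with explicit edges, which generically contains no bound state. In this band, unitary evolution drives the atoms irreversibly into the Dicke state $|j,m\rangle$, while the photon number grows linearly at an explicit rate. For $m=j$ and generic parameters above a sharp threshold, unexcited atoms in an empty cavity become fully and permanently inverted, with a failure probability exponentially small in $N$. On the same line the ground state undergoes a quantum phase transition at finite $N$, at which it becomes fully inverted. We obtain the critical coupling and the leading critical laws exactly.

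## I. Introduction

The Dicke model [1] couples $N$ two-level atoms to one cavity mode, and its superradiant transition [2] is a standard example of a quantum phase transition (QPT). In its realization with a Bose-Einstein condensate [3], the atoms also shift the cavity frequency. This gives the Dicke-Stark Hamiltonian

$$
H=\omega a^\dagger a+\omega_aJ_z+\frac{g}{\sqrt N}(a+a^\dagger)J_x+\frac UN J_za^\dagger a . \tag{1}
$$

The spin length is $j=N/2$. We take $\omega_a,g>0$ and $U\ne0$, and the effective frequency $\omega$ may have either sign.

Zhao, Liu and Liang [4] treated Eq. (1) with spin coherent states. They reported a normal phase with full population inversion, and an inverted QPT leading to it from a superradiant phase. Keeling, Bhaseen and co-workers [5] had analyzed the mean-field dynamics with cavity loss, including states pinned at $\omega+UJ_z/N=0$. Later many-atom studies use the thermodynamic limit or numerical diagonalization [6], or selective transitions for preparing Dicke states [7].

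Exact results are known for one atom at $|U|=2\omega$. The eigenvalues were found in Refs. [8,9], a continuous QPT with gap exponent 2 in Ref. [9], and the continuum was analyzed in Ref. [10]. Related single-atom models have been treated rigorously with scalar Jacobi matrices [11]. To our knowledge, there are no corresponding results for Eq. (1) with general $N$.

We ask whether nonlinearity-induced inversion and an associated QPT are exact properties of Eq. (1). The two variational states joined by the inverted QPT turn out to be unstable. Exact inversion arises instead from the $N+1$ resonances

$$
\omega=-Um/N,\qquad m=-j,\dots,j . \tag{2}
$$

Section II determines the spectral type for all $N$ and $U$. Section III gives the long-time state at resonance and a sharp threshold for inversion from the vacuum. Section IV establishes the ground-state transition, whose critical spectrum for $N\ge2$ differs from that of one atom.

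## II. Hamiltonian with nonlinear interaction and exact spectrum

### A. Variational states and their stability

For the field amplitude $\sqrt N(x+iy)$, the energy per atom on the inverted spin branch is

$$
e_+=\omega(x^2+y^2)+\tfrac12A,\qquad A=\sqrt{[\omega_a+U(x^2+y^2)]^2+4g^2x^2}.
$$

Reference [4] accepts a stationary point with $y=0$ when $\partial_x^2e_+>0$. On $y=0$ we have

$$
\partial_xe_+=x\,(\partial_y^2e_++2g^2/A).
$$

Hence $\partial_y^2e_+<0$ at every stationary point with $x\neq0$. At $x=0$ we have $\partial_y^2e_+=2\omega+U$. This is also negative whenever the inverted critical point $g_{c+}^2=-(\omega+U/2)\omega_a>0$ exists.

The spin block of the full Hessian is negative definite, so the Hessian determinant has the sign of $\partial_x^2e_+\,\partial_y^2e_+$. It is therefore negative for the accepted states. The linearized Hamiltonian flow has characteristic polynomial $\lambda^4+c\lambda^2+\det(\mathrm{Hess})$, which then has a positive root. Both states at the inverted QPT are thus linearly unstable, and we turn to the quantum problem.

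### B. Spectrum and reduction at resonance

**Theorem 1.**

(i) $H$ is essentially self-adjoint on the states with finitely many photons. Away from the resonances (2), its spectrum is discrete.

(ii) At a resonance, the essential spectrum is the closed interval, called the band, with endpoints

$$
E_0=m\omega_a,\qquad E_1=m\left(\omega_a+\frac{2g^2}{U}\right). \tag{3}
$$

There is no singular continuous spectrum. The interior of the band contains at most finitely many eigenvalues, counted with multiplicity.

(iii) Fix a resonance. If $\omega_a/U$ lies outside a countable set, then each bounded interval contains only finitely many $g$ for which the interior of the band contains an eigenvalue.

We call the parameters *regular* when the interior of the band contains no eigenvalue.

For $N=1$, Eq. (3) is the interval identified in Refs. [8,10]. Reference [10] also argues, through a limiting procedure, for a continuum extending to $+\infty$. For the self-adjoint operator exactly at resonance, Theorem 1 shows that the spectrum above the band is discrete.

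The proof occupies the rest of this section. Write states as sequences $\psi_n\in\mathbb C^{N+1}$ indexed by photon number, and set

$$
\hat n=a^\dagger a,\qquad \Lambda=\hat n+1,\qquad X=a+a^\dagger,\qquad S|n\rangle=|n+1\rangle .
$$

An operator has *order $r$* if it has finitely many nonzero diagonals in $n$, each equal for large $n$ to $n^r$ times a convergent series in $n^{-1/2}$. Orders add under multiplication, and a commutator of operators on the field alone loses one order. Operators of negative order are compact, and those of order $-2$ are trace class. Constants $C$ may depend on $N$ and on the parameters.

If $H\psi=\pm i\psi$ with $\psi\in\ell^2$, summation by parts gives

$$
\sum_{l\le n}\|\psi_l\|^2\le C\sqrt{n+1}\,\|\psi_n\|\|\psi_{n+1}\| .
$$

The right side has lower limit zero, so $\psi=0$. This proves essential self-adjointness.

Off resonance, $H=(\omega+UJ_z/N)\Lambda+W'$, where the matrix is invertible and $W'$ has order $1/2$. The identity $\psi=\Lambda^{-1}(\omega+UJ_z/N)^{-1}(H-W')\psi$ shows that the resolvent is compact. This proves (i).

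At resonance put

$$
u=\frac UN,\qquad K=J_z-m,\qquad \nu=\frac{\omega_a}{u},\qquad \gamma=\frac{g\sqrt N}{|U|}.
$$

After conjugation by $(-1)^{\hat n}$ if $U<0$, we have $H=E_0+uh$ with

$$
h=K(\hat n+\nu)+\gamma XJ_x=K\Lambda+W,\qquad W=(\nu-1)K+\gamma XJ_x .
$$

Define $\iota\phi=\phi\otimes|j,m\rangle$, $P=\iota\iota^\dagger$, $Q=1-P$ and $D=\Lambda^{-1}K^{-1}$, where $K^{-1}$ is zero on the range of $P$. We shall use

$$
Q\psi=D(h-W)\psi,\qquad \langle j,m|J_xK^{-1}J_x|j,m\rangle=-\frac m2 . \tag{4}
$$

The second identity follows from $|\langle j,m\pm1|J_x|j,m\rangle|^2=[j(j+1)-m(m\pm1)]/4$.

The next step is a Bloch-type effective Hamiltonian construction [12], with $n^{-1/2}$ as the small quantity.

**Lemma 1.** There are an operator $T=\iota+Z$, with $Z$ of order $-1/2$, and a bounded self-adjoint field operator $h_0$, such that $R=hT-Th_0$ has order $-2$. Moreover,

$$
h_0=\kappa(2+Y)+\Lambda^{-1}q(Y)+(\text{order }-2), \tag{5}
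$$

where $Y=S^2+S^{\dagger2}$, $\kappa=m\gamma^2/2$, and $q$ is a real polynomial.

*Proof.* For $Z=QZ$ set

$$
h'=\iota^\dagger WZ,\qquad \Phi(Z)=-D(W\iota+WZ-Zh').
$$

Then $h(\iota+Z)-(\iota+Z)h'=K\Lambda[Z-\Phi(Z)]$.

Iterate $Z_{k+1}=\Phi(Z_k)$ from $Z_0=0$. By induction, $Z_k$ has order $-1/2$ and $Z_{k+1}-Z_k$ has order $-(k+1)/2$. The choice $Z=Z_5$ leaves a remainder of order $-2$.

Since $J_x$ changes $K$ by $\pm1$, every term of $h'$ contains an even number of factors $X$. Thus $h'$ has only even diagonals, with real expansions in integer powers of $1/n$. By Eq. (4), its leading term is $\kappa X\Lambda^{-1}X$.

Symmetry of $T^\dagger hT$, together with $T^\dagger T=1+Z^\dagger Z$, gives

$$
h'-h'^\dagger=h'^\dagger Z^\dagger Z-Z^\dagger Zh'+(\text{order }-2).
$$

The right side has order $-1$. We may therefore replace $h'^\dagger$ by $h'$ in it, which leaves a commutator of order $-2$. Take $h_0=(h'+h'^\dagger)/2$. Its $1/n$ coefficients agree on opposite diagonals, which gives Eq. (5). ∎

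By Eq. (4), $Q(h\pm i)^{-1}$ is compact. By Lemma 1, so is $(h-i)^{-1}T-T(h_0-i)^{-1}$. Hence $(h-i)^{-1}-\iota(h_0-i)^{-1}\iota^\dagger$ is compact.

The operator $Y$ consists of two free Jacobi matrices and has essential spectrum $[-2,2]$. The essential spectrum of $h$ is therefore the interval between $0$ and $4\kappa$, which is Eq. (3). For $m=0$ the spectrum is countable and the proof is complete. From now on $m\ne0$.

### C. Absence of singular continuous spectrum

Let $\epsilon$ be interior to the band of $h$. Let $\psi\in\ell^2$ solve $(h-\epsilon-i\eta)\psi=\zeta$, where $0\le\eta\le1$ and $\zeta$ is fixed and has finitely many photons. Put $s_n=\sup_{l\ge n}\|\psi_l\|$. We claim that

$$
s_n^2\le Cn^{-1}s_{n-L}^2+C\eta\|\psi\|^2\qquad(n\ge n_1), \tag{6}
$$

with $C,L,n_1$ independent of $\eta$ and $\psi$.

Set $y=T^\dagger\psi$, $\beta=\epsilon/\kappa-2\in(-2,2)$, and $w_n=\max_{|l|\le L}\|\psi_{n+l}\|$ with $L$ sufficiently large. For large $n$, Lemma 1 first gives

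$$
((Y-\beta)y)_n=O\big((n^{-1}+\eta)w_n\big).
$$

Since $q(Y)-q(\beta)$ is divisible by $Y-\beta$, it then gives

$$
y_{n+2}+y_{n-2}=\beta_ny_n+O\big((n^{-2}+\eta)w_n\big),\qquad \beta_n=\beta-\frac{q(\beta)}{\kappa n}.
$$

As in the Turán determinant method [13], consider

$$
\Theta_n=|y_n|^2+|y_{n-2}|^2-\beta_n\,\mathrm{Re}(\bar y_ny_{n-2}).
$$

This form is uniformly positive for large $n$. It is conserved by the recurrence with constant $\beta_n$ and no remainder, so

$$
|\Theta_{n+2}-\Theta_n|\le C(n^{-2}+\eta)w_n^2 .
$$

Since $\Theta_n\to0$, summing from $n$ to infinity bounds $|y_n|^2$ by the right side of Eq. (6). Finally, Eq. (4) gives $\|\psi_n\|\le|y_n|+Cn^{-1/2}w_n$. This proves the claim.

Call a sequence *rapid* if $(\rho^n\psi_n)\in\ell^2$ for every $\rho>0$. Iterating Eq. (6) with $\eta=0$ and $\zeta=0$ shows that every eigenvector in the interior of the band is rapid.

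The singular part of the spectral measure of $\zeta$ is carried by the points $\epsilon$ at which

$$
\mathrm{Im}\langle\zeta,(h-\epsilon-i\eta)^{-1}\zeta\rangle\to\infty\qquad(\eta\downarrow0)
$$

(de la Vallée Poussin's theorem [14]). Take such a point in the interior of the band. Because $\eta\|\psi\|^2=\mathrm{Im}\langle\zeta,\psi\rangle\le Cs_0$, we have $s_0\to\infty$.

Along a subsequence, $\psi/s_0$ converges pointwise to a solution of $h\phi=\epsilon\phi$. The numbers $\sigma_n=\limsup s_n/s_0\le1$ satisfy $\sigma_n^2\le Cn^{-1}\sigma_{n-L}^2$, so $\phi$ is rapid. The same inequality shows that the maximum of $\|\psi_n\|/s_0$ is attained in a fixed finite range of $n$. Hence $\phi\ne0$, and $\epsilon$ is an eigenvalue.

The singular measure is therefore carried by a countable set. The vectors $\zeta$ are dense, so there is no singular continuous spectrum.

### D. Bound states inside the band

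The substitution $\psi_n=\gamma^n\varphi_n$, $\tau=\gamma^2$, turns the eigenvalue equation into

$$
[K(\hat n+\nu)+(a^\dagger+\tau a)J_x-\epsilon]\varphi=0 . \tag{7}
$$

With $G=P+\Lambda^{-1/2}Q$, define the bounded operator

$$
\mathcal L=G\,[K(\hat n+\nu)+(\rho a^\dagger+\tau\rho^{-1}a)J_x-\epsilon]\,G .
$$

Its kernel vectors $\xi$ give solutions of Eq. (7) through $\rho^n\varphi_n=(G\xi)_n$. Every rapid solution arises in this way, for every $\rho$.

Put $\Sigma=\rho S+\tau\rho^{-1}S^\dagger$. Modulo compact operators,

$$
\mathcal L=-\epsilon P+K+\Sigma\,(PJ_xQ+QJ_xP).
$$

By Eq. (4), the Schur complement of the $Q$ block is

$$
\frac m2\Sigma^2-\epsilon=\frac{m\rho^2}{2}\,[S^2+O(\rho^{-2})].
$$

The isometry $S^2$ is Fredholm. Thus, on any bounded complex domain of $(\epsilon,\tau,\nu)$, $\mathcal L$ is a holomorphic Fredholm family once $\rho$ is large.

We use two standard properties of such families. The parameters with nonzero kernel form an analytic set, because the kernel is locally that of a finite holomorphic matrix. Also, unit kernel vectors at converging parameters have a norm-convergent subsequence.

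Fix real $\nu$ and $\gamma$, and take $\rho>\gamma$. Kernel vectors then give exponentially decaying eigenvectors of $h$, so the kernel is zero for nonreal $\epsilon$. Only finitely many points of the band can therefore have a nonzero kernel, and each kernel is finite dimensional. This completes (ii).

For (iii) we first examine $\tau=0$, where Eq. (7) reads

$$
[K(n+\nu)-\epsilon]\varphi_n=-\sqrt n\,J_x\varphi_{n-1}. \tag{8}
$$

**Lemma 2.** For real $\nu$ outside a countable set containing the rationals, Eq. (8) has no nonzero rapid solution for any $\epsilon$.

*Proof.* (a) Suppose that $\epsilon=0$, that the first nonzero term $\varphi_{n_0}$ is proportional to $|j,m\rangle$, and that $n_0+1+\nu\neq0$. Then $Q\varphi_{n_0+1}$ is a nonzero multiple of $K^{-1}J_x|j,m\rangle$. The $P$ component of Eq. (8) at $n_0+2$ contradicts Eq. (4). No such solution exists.

(b) Fix an eigenvalue $k\ne0$ of $K$, and set $\nu=\mu$, $\epsilon=k\mu$. In a disc $|\mu|<r$, with $\rho$ large, the set where $\ker\mathcal L\neq0$ is either discrete or the whole disc. Suppose it is the whole disc.

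For irrational $\mu$, a solution must start at $n=0$ with $K=k$. Its term $\varphi_n$ is then supported on $|K-k|\le n$. Letting $\mu\to0$ through irrational values gives a nonzero solution of

$$
nK\varphi_n=-\sqrt n\,J_x\varphi_{n-1}
$$

with the same support property. By (a), $\varphi_0\neq0$. By induction, the component $K=k-n\,\mathrm{sgn}\,k$ of $\varphi_n$ is nonzero for $n<|k|$. At $n=|k|$, the $P$ component of the right side is nonzero, while that of the left side vanishes. This is a contradiction.

Hence the set $\mathcal E_k$ of values $\mu$ admitting a nonzero rapid solution is countable.

(c) Take $\nu$ irrational, with $\nu+n_0\notin\mathcal E_k$ for all $n_0\ge0$ and $k\ne0$. A nonzero solution starting at $n_0$ has $\epsilon=k(n_0+\nu)$ for some eigenvalue $k$ of $K$, and $k\neq0$ by (a). The sequence

$$
\tilde\varphi_l=\sqrt{l!/(n_0+l)!}\;\varphi_{n_0+l}
$$

solves the problem in (b) with $\mu=n_0+\nu$. It is not rapid, and hence neither is $\varphi$. ∎

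For these $\nu$, a bounded set of $\epsilon$ contains only finitely many values $k(n_0+\nu)$. Each admits at most one solution up to a factor. Thus $\ker\mathcal L=0$ at $\tau=0$ throughout that set, once $\rho$ is large.

We also need a bound on the motion of eigenvalues. For a normalized eigenvector, $PJ_xP=0$ and Eq. (4) give

$$
|\langle XJ_x\rangle|\le C\|\Lambda^{1/2}Q\psi\|\le C_1(1+|\epsilon|), \tag{9}
$$

uniformly for bounded $\gamma$.

Now suppose that (iii) fails for a $\nu$ allowed by Lemma 2. Then there are rapid eigenvectors at distinct points $(\epsilon_i,\gamma_i)$ converging to some $(\epsilon_*,\gamma_*)$. Consider the complex domain

$$
|\epsilon|<2(1+|\epsilon_*|)e^{C_1\gamma_*},\qquad |\tau|<\gamma_*^2+1 .
$$

Choose $\rho>\gamma_*+1$ so large that $\mathcal L$ is Fredholm there and has zero kernel at $\tau=0$. Let $\mathcal Z$ be the set of nonisolated points of the analytic set $\{\ker\mathcal L\neq0\}$. It is a closed analytic curve containing $(\epsilon_*,\gamma_*^2)$, and it does not meet $\tau=0$.

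At real $\tau>0$, all points of $\mathcal Z$ have real $\epsilon$. A branch through such a point therefore cannot have constant $\tau$, and it has a Puiseux parametrization

$$
\tau=\tau_0+z^d,\qquad \epsilon=\sum_lc_lz^l .
$$

Reality of $\epsilon$ whenever $z^d$ is real forces $c_l=0$ unless $d$ divides $l$. This is Rellich's argument [15], and it shows that the branch is a real-analytic function $\epsilon(\gamma)$.

Two eigenvectors on the branch satisfy

$$
(\epsilon'-\epsilon)\langle\psi,\psi'\rangle=(\gamma'-\gamma)\langle\psi,XJ_x\psi'\rangle .
$$

Take $\psi$ to be a subsequential limit of $\psi'$ as $\gamma'\to\gamma$, which exists by compactness of kernel vectors. Equation (9) then gives $|d\epsilon/d\gamma|\le C_1(1+|\epsilon|)$.

Consider the values $\gamma\in[0,\gamma_*]$ for which $\mathcal Z$ contains a point $(\epsilon,\gamma^2)$ with

$$
1+|\epsilon|\le(1+|\epsilon_*|)e^{C_1(\gamma_*-\gamma)} .
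$$

They form a nonempty compact set. Its minimum cannot be positive, because a local branch and the derivative bound would supply smaller values. Thus $\mathcal Z$ meets $\tau=0$, a contradiction. Theorem 1 is proved. ∎

## III. Irreversible atomic population inversion

At a resonance with $m\neq0$, every normalized state splits as $\Psi=\Psi_b+\Psi_c$. Here $\Psi_b$ lies in the closed span of the eigenvectors and $\Psi_c$ is absolutely continuous. Put $p=\|\Psi_c\|^2$. For regular parameters, $p$ is the probability that the energy lies in the interior of the band.

**Theorem 2.** Let $\varrho(t)$ and $\varrho_b(t)$ be the atomic reduced density matrices of $e^{-iHt}\Psi$ and $e^{-iHt}\Psi_b$. As $t\to\infty$,

$$
\varrho(t)-\varrho_b(t)\longrightarrow p\,|j,m\rangle\langle j,m| . \tag{10}
$$

For every bounded continuous function $f$,

$$
\big\langle f(a^\dagger a/t)\big\rangle_t\longrightarrow(1-p)f(0)+\langle\Psi_c,f(v(H))\Psi_c\rangle, \tag{11}
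$$

where the photon production rate at energy $E$ is

$$
v(E)=2\sqrt{(E-E_0)(E_1-E)} .
$$

*Proof.* We use the evolution generated by $h$, for both signs of time. The vector $e^{-iht}\Psi_c$ tends weakly to zero. Since $Q(h-i)^{-1}$ is compact, $\|Qe^{-iht}\Psi_c\|\to0$. The orbit of $\Psi_b$ is precompact, so the cross terms in $\varrho$ vanish. This proves Eq. (10).

Pearson's theorem [16] states that, for bounded $J$ and self-adjoint $A,B$ with $AJ-JB$ trace class, $e^{iAt}Je^{-iBt}$ converges strongly as $t\to\pm\infty$ on the absolutely continuous subspace of $B$. Lemma 1 allows us to apply it with $J=T^\dagger$. Since $Z$ is compact, we obtain vectors $\phi_\pm$ with

$$
\|e^{-iht}\Psi_c-\iota e^{-ih_0t}\phi_\pm\|\to0\qquad(t\to\pm\infty). \tag{12}
$$

In particular, $\phi_\pm$ has the same spectral measure for $h_0$ as $\Psi_c$ has for $h$.

We next use the method of asymptotic observables [17]. By Eq. (5),

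$$
V=i[h_0,\hat n]=2i\kappa(S^{\dagger2}-S^2)+(\text{order }-1).
$$

Thus $[h_0,V]$ has order $-2$, and $V^2-w(h_0)$ is compact for $w(\epsilon)=4\epsilon(4\kappa-\epsilon)$. Consequently,

$$
i[h_0,i[h_0,\hat n^2]]=2w(h_0)+\mathcal C
$$

with $\mathcal C$ compact.

The evolution $e^{-ih_0t}$ preserves the domain of $\hat n^2$, because $h_0$ is bounded in its graph norm. For $\phi$ in that domain, Taylor's formula gives

$$
t^{-2}e^{ih_0t}\hat n^2e^{-ih_0t}\phi=\int_0^1(1-r)\,e^{ih_0rt}[2w(h_0)+\mathcal C]e^{-ih_0rt}\phi\,dr+O(|t|^{-1}).
$$

The integral defines a uniformly bounded family of self-adjoint operators. On eigenvectors of $h_0$ it converges by the spectral theorem. On the continuous subspace it converges to $w(h_0)$, since the time average of $\|\mathcal Ce^{-ih_0s}\phi\|$ vanishes there (the RAGE theorem [16]).

Convergence on a common core implies strong resolvent convergence, and hence convergence of bounded continuous functions [16]. Therefore

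$$
e^{ih_0t}f(\hat n/|t|)e^{-ih_0t}\phi_\pm\to f\big(\sqrt{w(h_0)}\big)\phi_\pm .
$$

Combine this with Eq. (12) and $|u|\sqrt{w(\epsilon)}=v(E_0+u\epsilon)$. The precompact orbit of $\Psi_b$ contributes $(1-p)f(0)$ and no cross term. This gives Eq. (11). ∎

We now start from an empty cavity. Let the atoms be in $|j,-j\rangle$ if $\omega>0$, and in $|j,j\rangle$ if $\omega<0$. Assume $U\neq2|\omega|$, so that this state differs from $|j,m\rangle$. Define

$$
g_*^2=\frac{\omega_aU(U-2|\omega|)}{4|\omega|},\qquad 
c=\frac{2|\omega|\min\{g_*^2,\,|g^2-g_*^2|\}}{U^2\,(|U|+\omega_a+2g)} .
$$

**Corollary.** For $g<g_*$, we have $p\le4e^{-cN}$. For $g>g_*$ and regular parameters,

$$
\liminf_{t\to\infty}\,\langle j,m|\varrho(t)|j,m\rangle\ \ge\ p\ \ge\ 1-4e^{-cN}. \tag{13}
$$

In the latter case, as $N\to\infty$ with the other parameters fixed, the limiting photon production rate per atom concentrates at

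$$
\frac vN=\frac{4|\omega|}{U^2}\,g_*\sqrt{g^2-g_*^2}. \tag{14}
$$

*Proof.* The mean energy $\bar E=-j\omega_a\,\mathrm{sgn}\,\omega$ satisfies

$$
E_0-\bar E=\frac{2N\omega g_*^2}{U^2},\qquad \bar E-E_1=\frac{2N\omega(g^2-g_*^2)}{U^2}.
$$

It is thus interior to the band exactly when $g>g_*$.

Consider the states with at most $l$ photons and at most $l$ flipped atoms. The operator $H-\bar E$ maps them into the corresponding space for $l+1$, with norm at most $\Gamma(l+1)$, where $\Gamma=|U|+\omega_a+2g$. Hence

$$
\|(H-\bar E)^l\Psi\|\le\Gamma^ll!,\qquad \|e^{|H-\bar E|/2\Gamma}\Psi\|\le2 .
$$

The probability that $|E-\bar E|\ge d$ is therefore at most $4e^{-d/\Gamma}$. The claims follow from this bound and Theorem 2. ∎

At $U=-2\omega<0$ we have $m=j$ for every $N$, and $g_*^2=2\omega\omega_a$. Equation (13) then describes complete and permanent inversion of initially unexcited atoms. For the red detuning of Ref. [4], where $\omega=20+7U/6$, this is the line $U=-12$.

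The inverted QPT of Ref. [4] was displayed at $U=-20$, $\omega=-10/3$. This point is resonant, with $m=-N/6$, whenever $3$ divides $N$. For regular parameters and $g^2>40\omega_a$, inverted atoms end in $|j,-N/6\rangle$ with probability at least $1-4e^{-cN}$. This range lies inside the variational inverted normal phase.

## IV. Quantum phase transition at finite atom number

At $\omega=|U|/2$ the resonance is $m=-j\,\mathrm{sgn}\,U$, and $E_1$ is the bottom of the band. Put

$$
g_N^2=\frac{U^2}{2N}-U\omega_a,\qquad \delta=\frac{2N}{U^2}(g_N^2-g^2),\qquad M=|J_z-m| .
$$

**Theorem 3.** Let $N\ge2$ and $\omega=|U|/2$.

(i) For $g^2\ge g_N^2$, the spectrum starts at $E_1$ and there is no ground state.

(ii) For $g^2<g_N^2$, there are infinitely many levels $E^{(0)}\le E^{(1)}\le\dots$ below $E_1$. As $g\uparrow g_N$, for each fixed $k$,

$$
E^{(2k)},\,E^{(2k+1)}=E_1-\frac{Ng_N^2}{|U|}\,\frac{\delta^2}{(4k+3)^2}+o(\delta^2). \tag{15}
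$$

In the ground state, for small $\delta$,

$$
\langle M\rangle=\frac{4N^2g_N^2}{9U^2}\,\delta+o(\delta),\qquad \langle a^\dagger a\rangle\ge\frac1{3\delta}. \tag{16}
$$

For $U<0$, Eq. (16) gives $\langle J_z\rangle\to N/2$. The exact ground state thus becomes fully inverted at the transition.

For $N=1$, the formula for $g_N$ gives the known critical point, where the gap is proportional to $\delta^2$ [9]. For every $N\ge2$ the levels instead form doublets, and the lowest gap is $o(\delta^2)$.

*Proof.* Set $x=X/\sqrt2$ and $b=\sqrt2\gamma$, and let $\psi_l(x)$ be the component with $M=l$. In the original representation (1),

$$
\frac2{|u|}(H-E_1)=-M\partial_x^2+Mx^2+2bxJ_x+b^2(N-M)-\delta M .
$$

Since $\langle l|J_x|l-1\rangle=\frac12\sqrt{l(N-l+1)}$, its quadratic form is $\mathcal F-\delta\langle M\rangle$, where

$$
\mathcal F=\sum_{l=1}^N\int\Big(l|\psi_l'|^2+\big|\sqrt l\,x\psi_l+b\sqrt{N-l+1}\,\psi_{l-1}\big|^2\Big)dx . \tag{17}
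$$

The identity extends to the operator domain by closure.

For $\delta\le0$ this gives $H\ge E_1$. Equality in a normalizable state would force $\psi_l'=0$, and so $\psi_l=0$, for $l\geq1$. The $l=1$ term would then force $\psi_0=0$. This proves (i).

For (ii), let $\delta\downarrow0$ with $b$ tending to a positive limit. Rescale by

$$
y=\sqrt\delta\,x,\qquad \psi_0=\delta^{1/4}\chi_0(y),\qquad \psi_l=\delta^{3/4}\chi_l(y)\quad(l\ge1).
$$

For $\lambda>0$, the form $\delta^{-2}(\mathcal F-\delta\langle M\rangle)+\lambda\|\psi\|^2$ becomes

$$
\begin{aligned}
&\sum_{l\ge1}\Big[l\|\chi_l'\|^2-(l-\lambda\delta)\|\chi_l\|^2\Big]+\lambda\|\chi_0\|^2+\delta^{-2}\|y\chi_1+b\sqrt N\chi_0\|^2\\
&\qquad+\delta^{-2}\sum_{l\ge2}\big\|\sqrt l\,y\chi_l+b\sqrt{\delta(N-l+1)}\,\chi_{l-1}\big\|^2 .
\end{aligned} \tag{18}
$$

Its number of negative directions counts the levels below $E_1-|u|\lambda\delta^2/2$. We compare it with

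$$
\int\Big(|\chi'|^2+\frac{\lambda y^2}{Nb^2}|\chi|^2-|\chi|^2\Big)dy,\qquad \chi(0)=0, \tag{19}
$$

taken at the limiting value of $b$. This is a pair of half-line oscillators. Its number of negative directions is

$$
d=2\,\#\{k\ge0:\ \lambda<Nb^2/(4k+3)^2\}.
$$

Take $\lambda$ different from these thresholds. We show that Eq. (18) has exactly $d$ negative directions for small $\delta$.

*At least $d$.* Take $\chi_1$ smooth and compactly supported away from zero. Choose the other components so that the terms multiplied by $\delta^{-2}$ vanish. Then $\chi_l=O(\sqrt\delta)$ in $H^1$ for $l\ge2$, and Eq. (18) tends to Eq. (19). Such functions form a core for Eq. (19), which gives the lower bound.

*At most $d$.* We first derive the boundary condition. On $[-1,1]$, the functions $\psi_1,\psi_2$ differ from their values at zero by at most $\mathcal F^{1/2}$. The $l=2$ term of Eq. (17), which exists because $N\ge2$, therefore gives

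$$
\int_{-1}^1\big|\sqrt2\,x\psi_2(0)+b\sqrt{N-1}\,\psi_1(0)\big|^2dx\le C\mathcal F .
$$

The cross term integrates to zero, so $|\psi_1(0)|^2\le C\mathcal F$.

Suppose Eq. (18) is negative on a space of dimension $d+1$ along a sequence $\delta\to0$. Choose a basis orthonormal for $\sum_{l\geq1}l\|\chi_l\|^2$, which is positive definite on that space. For each basis vector, all positive terms in Eq. (18) are bounded. Thus:

- The $\chi_l$ with $l\ge1$ are bounded in $H^1$.
- $y\chi_1$ is bounded in $L^2$, and $y\chi_l\to0$ for $l\ge2$.
- $\mathcal F\le\delta^2$, so $|\chi_1(0)|^2\le C\sqrt\delta$.

Along a subsequence, the components with $l\ge1$ converge strongly in $L^2$ and weakly in $H^1$. Those with $l\ge2$ tend to zero, so the limits of $\chi_1$ are orthonormal. They vanish at the origin, and by lower semicontinuity Eq. (19) is nonpositive on their span. This span has dimension $d+1$, a contradiction.

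The count proves Eq. (15), because $|u|Nb^2/2=Ng^2/|U|$. At fixed $b$, the number of negative levels of $\mathcal F-\delta\langle M\rangle$ is nondecreasing in $\delta$. It exceeds every integer as $\delta\downarrow0$, so it is infinite for all $\delta>0$.

Let $e(b,\delta)=-Nb^2\delta^2/9+o(\delta^2)$ be the lowest level of this form. The variational principle gives

$$
e(b,\delta')\le e(b,\delta)-(\delta'-\delta)\langle M\rangle .
$$

Take $\delta'=(1\pm\theta)\delta$, let $\delta\to0$, and then let $\theta\to0$. The result is $\langle M\rangle=\frac29Nb^2\delta+o(\delta)$, which is the first part of Eq. (16).

In the normalized ground state, $\mathcal F\le\delta\langle M\rangle=O(\delta^2)$. The $l=1$ term of Eq. (17) yields

$$
b\sqrt N\,\|\psi_0\|_{L^2(|x|<\delta^{-1/2})}\le\delta^{-1/2}\langle M\rangle^{1/2}+O(\delta).
$$

The region $x^2\ge1/\delta$ therefore has probability at least $7/9-o(1)$. The inequality $a^\dagger a\ge(x^2-1)/2$ completes the proof. ∎

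## V. Conclusion and discussion

The nonlinear atom-photon interaction does produce full population inversion, as proposed in Ref. [4], although the mechanism differs from the variational one. At resonance, photons cost no bare energy when the atoms occupy one particular Dicke state. The field then escapes to large photon number and leaves the atoms in that state. For $U=-2\omega<0$, this gives irreversible inversion from the vacuum above $g_*^2=2\omega\omega_a$. It also gives a fully inverted critical ground state at $g_N^2=g_*^2+2\omega^2/N$.

The infinite-time statements concern a lossless cavity at exact resonance, and we have not bounded the time needed to approach the limit. Equation (13) assumes regular parameters, and we have not listed the exceptional values allowed by Theorem 1(iii).

Exact tuning is not needed over finite times. The states with finitely many photons form a common core, so the evolution is strongly continuous in all parameters, uniformly on bounded time intervals. The inversion therefore holds to any prescribed accuracy, over any sufficiently late finite time window, on an open set of parameters.
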